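\documentclass[10pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]%
{\noindent\setcounter{equation}{0}{\it #1. }}{\hfill$\Box$\vspace{2ex}}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Bw}{\mathcal{B}_w}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{frontmatter}

\title{Partial $k$-coloring of $(\mbox{bull},\mbox{E})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every fixed $k$, a $k$-colorable induced subgraph of
maximum weight can be found in polynomial time in graphs with no induced
bull and no induced E (the claw with two edges subdivided once). This was
conjectured by Hodur, Pil\'sniak, Prorok and Rz\k{a}\.zewski. We deduce it
from a general theorem: if the triangle-free induced subgraphs of a
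bull-free graph have bounded clique-width, then one can compute in
polynomial time a single decomposition of the graph in which every induced
subgraph $H$ has rank-width $O(\omega(H)^2)$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the \textsc{Max Partial $k$-Coloring} problem we are given a graph $G$
and a rational \emph{revenue} $\rev(v,i)$ for each vertex $v$ and each color
$i\in\{1,\ldots,k\}$. We must find a set $S\subseteq V(G)$ and a proper
coloring $f:S\rightarrow\{1,\ldots,k\}$ of the subgraph induced by $S$ that
maximize $\sum_{v\in S}\rev(v,f(v))$. This includes the maximum weight
stable set problem ($k=1$), the odd cycle transversal problem ($k=2$) and
list $k$-coloring, so it is NP-hard for every $k$.

A graph is \emph{$(F_1,\ldots,F_p)$-free} if none of $F_1,\ldots,F_p$ is an
induced subgraph of it. We write $P_\ell$ for the $\ell$-vertex path, and
$S_{a,b,c}$ for the tree made of three paths with $a$, $b$ and $c$ edges
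that share one end. The \emph{chair} is $S_{1,1,2}$, and E is $S_{1,2,2}$.
The \emph{bull} is a triangle with a pendant vertex attached to each of two
of its vertices. The earlier results closest to ours are these.
\begin{itemize}
\itemsep=0em
\item
Chudnovsky et al.~\cite{CKPRS} solved \textsc{Max Partial $k$-Coloring} in
polynomial time on $(P_5,\mbox{bull})$-free graphs. This was later extended
to all $P_5$-free graphs \cite{ALLRSS,HSSW,LRSSZ}. On $P_6$-free graphs the
case $k=2$ is already NP-hard \cite{DFJPPR}.
\item
Maffray and Pastor gave polynomial algorithms for $4$-coloring
$(P_6,\mbox{bull})$-free graphs \cite{MP}, and for the case $k=1$ on
$(S_{1,2,3},\mbox{bull})$-free graphs \cite{MP2}.
\item
Hodur, Pil\'sniak, Prorok and Schiermeyer \cite{HPPS} showed that
$3$-coloring is polynomial on $(\mbox{bull},\mbox{E})$-free graphs.
\item
Hodur, Pil\'sniak, Prorok and Rz\k{a}\.zewski \cite{HPPR} solved
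\textsc{Max Partial $k$-Coloring}, for graphs with $n$ vertices and clique
number $\omega$, in time $n^{O(k\omega)}$ in the
$(\mbox{bull},\mbox{chair})$-free case and in time $n^{O(k\omega\log n)}$
in the $(\mbox{bull},\mbox{E})$-free case.
\end{itemize}
The last bound is superpolynomial even when $\omega$ is fixed. The authors
of \cite{HPPR} conjectured that both $\omega$ and $\log n$ can be removed
from the exponent. We prove their conjecture.

\begin{theorem}\label{thm:main}
For every fixed $k$, \textsc{Max Partial $k$-Coloring} is solvable in
polynomial time on $(\mbox{bull},\mbox{E})$-free graphs.
\end{theorem}

We start from an idea of Maffray and Pastor \cite[Section~3]{MP}. They
showed that a $(P_6,\mbox{bull},\mbox{gem})$-free graph with an induced
$5$-cycle and no proper homogeneous set is triangle-free, because the
neighbors of a triangle would create a bull or another excluded graph. They
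then used the bounded clique-width of triangle-free $P_6$-free graphs. We
show that such a passage to triangle-free graphs is possible in every
bull-free graph, although the triangles no longer disappear. Let $\Bw$ be
the class of bull-free graphs all of whose triangle-free induced subgraphs
have rank-width at most $w$. Decompositions, their parts and the cut-rank
$\rho$ are defined in Section~\ref{sec:rw}.

\begin{theorem}\label{thm:dec}
For every $w$ there are a constant $c$ and a polynomial-time algorithm that,
given $G\in\Bw$, finds a decomposition of $V(G)$ such that
\[
\rho_{G[S]}(U)\le c\,\omega(G[S])^2
\]
for every part $U$ and every $S\subseteq V(G)$. In particular, $G$ has
rank-width at most $c\,\omega(G)^2$.
\end{theorem}

This is an analogue for rank-width of a theorem of Thomass\'e, Trotignon and
Vu\v{s}kovi\'c \cite{TTV}, improved in \cite{CCDO,Haj}, which bounds the
chromatic number of a bull-free graph in terms of its clique number and the
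chromatic number of its triangle-free induced subgraphs. The graph $G$ itself
may have large rank-width. What matters for algorithms is that one
decomposition serves all induced subgraphs at once. In the next theorem, MSO
means monadic second-order logic with quantifiers over vertices and vertex
sets.

\begin{theorem}\label{thm:mso}
Fix integers $w,k,r$ and an MSO sentence $\varphi$ about graphs whose
vertices carry labels from $\{1,\ldots,k\}$. Given $G\in\Bw$ and revenues,
one can find in polynomial time a pair $(S,f)$ of maximum revenue such that
$S\subseteq V(G)$, $f:S\rightarrow\{1,\ldots,k\}$, $\omega(G[S])\le r$ and
$(G[S],f)$ satisfies $\varphi$, or report that there is no such pair.
\end{theorem}

Dabrowski, Dross and Paulusma \cite{DDP} proved that triangle-free E-free
graphs have bounded clique-width. So all $(\mbox{bull},\mbox{E})$-free graphs
lie in one class $\Bw$, and Theorem~\ref{thm:main} is the case of
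Theorem~\ref{thm:mso} where $r=k$ and $\varphi$ says that $f$ is proper. By
the results collected in \cite{DDP}, one may replace E by any of $P_6$,
$S_{1,1,3}$, $P_1+P_5$, $P_1+P_2+P_3$, $P_1+S_{1,1,2}$, $K_{1,3}+P_2$ and
$K_{1,3}+3P_1$, where $+$ is disjoint union. Other choices of $\varphi$ give
maximum weight induced forests, paths, matchings and planar subgraphs in all
these classes.

The remainder of this section fixes the notation and reduces
Theorem~\ref{thm:dec} to the basic pieces of Chudnovsky's structure theorem
for bull-free graphs. Section~\ref{sec:twins} contains the main new lemma,
about vertices that form triangles with a triangle-free subgraph.
Section~\ref{sec:sparse} applies it to the pieces that consist of a
triangle-free graph with cliques attached. Section~\ref{sec:unknown}
completes the proof of Theorem~\ref{thm:dec}, and Section~\ref{sec:algo}
proves Theorem~\ref{thm:mso}.

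\medskip

We write $G[S]$ for the subgraph induced by $S$, and $\omega(G)$ for the
clique number. The set of neighbors of $v$ in a set or subgraph $X$ is
$N_X(v)$. For a set $K$, $N(K)$ is the set of vertices outside $K$ with a
neighbor in $K$, and $N[K]=K\cup N(K)$. Two disjoint sets are
\emph{complete} if all edges between them are present, \emph{anticomplete}
if none is, and \emph{mixed} otherwise. A \emph{biclique} is the union of
two non-empty stable sets, its \emph{halves}, that are complete to each
other. Two vertices are \emph{twins} if they have the same neighbors; so
twins are non-adjacent.

\subsection{Decompositions and rank-width}\label{sec:rw}

Let $G$ be a graph and $U$ a set. The \emph{sides} of $U$ are $V(G)\cap U$
and $V(G)\setminus U$, and $\rho_G(U)$ is the rank over $GF(2)$ of the
adjacency matrix between the two sides. The \emph{trace} of a vertex is its
set of neighbors on the other side. Each side has at most $2^{\rho_G(U)}$
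different traces. Deleting a vertex lowers $\rho_G(U)$ by at most one, and
deleting a set of pairwise twins lowers it by at most two. We say that $U$
\emph{splits} a set that meets both sides.

A \emph{decomposition} of a finite set $V$ is a rooted binary tree whose
leaves are the elements of $V$. The set of leaves below a node is a
\emph{part}. The \emph{width} of the decomposition for a function $g$ is the
maximum of $g$ over all parts. The \emph{rank-width} of $G$ is the minimum
width for $\rho_G$ of a decomposition of $V(G)$. A class has bounded
rank-width if and only if it has bounded clique-width, and then a
clique-width expression of bounded width can be found in polynomial time
\cite{OS1}.

\begin{theorem}[Oum and Seymour \cite{OS2}]\label{thm:OS}
Fix $d$. Given an oracle for an integer-valued symmetric submodular function
$g$ on the subsets of $V$, with $g(\emptyset)=0$, one can in polynomial time
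find a decomposition of width at most $d$ for $g$ or decide that none
exists.
\end{theorem}

Given a decomposition of $V'$ and a map $\pi:V\rightarrow V'$, we obtain a
decomposition of $V$, called a \emph{pull-back}, by replacing each leaf $v'$
with a decomposition of the \emph{fiber} $\pi^{-1}(v')$, and discarding the
leaves with an empty fiber. Each new part either is $\pi^{-1}(U)$ for an old
part $U$, or is a part of the decomposition of a fiber.

\subsection{Homogeneous sets and homogeneous pairs}

Let $\cP$ be a family of disjoint non-empty subsets of $V(G)$, called
\emph{bags}. It is \emph{monogamous} if each bag is mixed with at most one
other. Its \emph{atoms} are then the mixed pairs of bags and the single bags
that are in no mixed pair. We identify a set of atoms with the set of its
bags, and with the union of these bags. The \emph{quotient} of $\cP$ is the
graph $F$ whose vertices are the bags, two bags being adjacent unless they
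are anticomplete. By picking one suitable vertex in each bag we see that
$F$, with the edges of any set of mixed pairs deleted, is an induced
subgraph of $G$.

A \emph{good partition} of a graph is a partition of its vertices into sets
$X,K_1,\ldots,K_t$ such that:
\begin{itemize}
\itemsep=0em
\item[(P1)] $X$ contains no triangle, and the $K_i$ are pairwise anticomplete
cliques;
\item[(P2)] for each $v\in K_i$, the set $N_X(v)$ is stable or a biclique;
\item[(P3)] each vertex of $X$ has neighbors in at most two of the $K_i$;
\item[(P4)] each $K_i$ has an ordering $v_1,\ldots,v_s$, and $N(K_i)$ has a
partition into stable sets $A,B$, with
$N_A(v_1)\supseteq\cdots\supseteq N_A(v_s)$ and
$N_B(v_1)\subseteq\cdots\subseteq N_B(v_s)$.
\end{itemize}
A monogamous family is \emph{sparse} if its quotient has a good partition in
which no mixed pair is contained in a set $K_i$ or in a set $N_X(v)$ with
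$v\in K_i$. It is \emph{dense} if its bags can be partitioned into
$X,K_1,\ldots,K_t$ so that among any three bags of $X$ some two are complete,
two bags in the same $K_i$ are anticomplete, and two bags in different $K_i$
are complete. It is \emph{basic} if it is sparse, is dense, or has at most
eight bags. A subfamily of a basic family is basic.

\begin{theorem}[\cite{Ch1,Ch2,PS,TTV}]\label{thm:struct}
Given a bull-free graph $G$ and a monogamous partition $\cP$ of $V(G)$, one
can find in polynomial time a basic subfamily $\cQ\subseteq\cP$, with union
$Z$, for which one of the following holds:
\begin{itemize}
\itemsep=0em
\item[(a)] $\cQ=\cP$;
\item[(b)] $|\cQ|\ge2$, and no bag outside $\cQ$ is mixed with $Z$;
\item[(c)] $|\cQ|\ge3$, and $\cQ$ is divided into two subfamilies whose
unions $Z_1,Z_2$ are mixed, while no bag outside $\cQ$ is mixed with $Z_1$ or
with $Z_2$.
\end{itemize}
\end{theorem}

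In the language of those papers, $\cP$ defines a monogamous bull-free
trigraph whose switchable pairs are the mixed pairs. Outcome (b) is a
homogeneous set and outcome (c) is a homogeneous pair. The statement is
Chudnovsky's theorem \cite{Ch1,Ch2}, in the ``extreme'' form of
\cite[Theorems~2.1, 3.3 and~4.3]{TTV}. There the block containing $\cQ$ is
shown to be small or indecomposable, so that Chudnovsky's theorem applies to
it. Sparse and dense families come from her class $\mathcal{T}_1$ and its
complement. Properties (P1), (P2) and the condition on mixed pairs are
recorded for $\mathcal{T}_1$ in \cite[Section~2]{TTV}, and (P3), (P4) in
\cite[Section~3]{PS}. The algorithm does not say which kind of basic family
it has found, and does not provide a good partition.

Most of the paper is devoted to the following lemma.

\begin{lemma}\label{lem:basic}
For every $w$ there are a constant $c_0$ and a polynomial-time algorithm
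that, given $G\in\Bw$ and a basic family $\cQ$ with union $Z$, finds a
decomposition of the set of atoms of $\cQ$ such that
$\rho_{G[S]}(U)\le c_0\,\omega(G[S])^2$ for every part $U$ and every
$S\subseteq Z$.
\end{lemma}

\begin{lemma}\label{lem:reduction}
Lemma~\ref{lem:basic} implies Theorem~\ref{thm:dec}, with $c=c_0+2$.
\end{lemma}
\begin{proof}
We maintain a monogamous partition $\cP$ of $V(G)$ and, for each atom, a
decomposition of its vertex set whose parts satisfy the inequality of
Theorem~\ref{thm:dec}. Initially all bags are singletons.

Let $\cQ$ and $Z$ be given by Theorem~\ref{thm:struct}. No mixed pair has
exactly one bag in $\cQ$, so the atoms of $\cQ$ are atoms of $\cP$. Apply
Lemma~\ref{lem:basic} to $\cQ$, and replace each leaf with the decomposition
already known for that atom. This gives a decomposition of $Z$. The vertices
of $Z$ have at most two different neighborhoods outside $Z$. So every new
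part $U$ and every non-empty $S\subseteq V(G)$ satisfy
\[
\rho_{G[S]}(U)\le\rho_{G[S\cap Z]}(U)+2\le(c_0+2)\,\omega(G[S])^2 .
\]
In case (a) we are done. Otherwise we replace $\cQ$ with the bag $Z$ in case
(b), and with the bags $Z_1,Z_2$ in case (c). The new partition is
monogamous, has $Z$ as an atom, and has fewer bags. So the process ends
after at most $|V(G)|$ steps.
\end{proof}

\section{Bicliques and twins}\label{sec:twins}

Consider vertices that are attached to bicliques of a triangle-free graph
$H$. We want a decomposition of $H$ in which each part splits only a few of
these bicliques. If a part of small rank splits many of them, then the
absence of bulls forces many of their vertices to be twins. We exploit this
by moving such vertices to a better place in the tree.

\begin{lemma}\label{lem:core}
Let $G$ be a bull-free graph, $H$ a triangle-free induced subgraph of
rank-width at most $w$, and $Y=V(G)\setminus V(H)$. Suppose that:
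\begin{itemize}
\itemsep=0em
\item[(a)] $N_H(y)$ is a biclique for every $y\in Y$;
\item[(b)] each vertex of $H$ has at most four neighbors in $Y$;
\item[(c)] each vertex of $Y$ has at most one neighbor in $Y$, and any two
adjacent vertices of $Y$ have two adjacent common neighbors in $H$.
\end{itemize}
Then $V(H)$ has a decomposition in which every part $U$ satisfies
$\rho_H(U)\le c_1$ and splits $N_H(y)$ for at most $c_1$ vertices $y\in Y$,
where $c_1$ depends only on $w$.
\end{lemma}
\begin{proof}
We use the following fact repeatedly.
\begin{equation}\label{star}
\longbox{Let $y\in Y$, and let $u,v\in N_H(y)$ be adjacent. If $p\in N_H(u)$
and $q\in N_H(v)$ are not adjacent to $y$, then $p$ is adjacent to $q$.}
\end{equation}
Proof: Since $H$ is triangle-free, $pv$ and $qu$ are not edges. If $pq$ is
not an edge, then $\{p,u,y,v,q\}$ induces a bull. So (\ref{star}) holds.

\medskip

A \emph{class} is a maximal set of pairwise twins of $H$, and $[v]$ is the
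class of $v$. If $y\in Y$ has neighbors in a class $C$, they all lie in one
half of $N_H(y)$. We denote the other half by $O(y,C)$. It consists of the
vertices of $N_H(y)$ that are complete to $C$.
\begin{equation}\label{irr}
\longbox{For each class $C$, at most $13$ vertices $y\in Y$ have a neighbor
in $C$ and are such that $O(y,C)$ meets two classes.}
\end{equation}
Proof: Suppose that there are $m\ge14$ such vertices. For each of them choose
$v_y\in N_C(y)$, vertices $u_y,u'_y\in O(y,C)$, and $p_y\in V(H)$ adjacent to
$u_y$ and not to $u'_y$. Since $N_H(y)$ is a biclique, $p_y$ is not adjacent
to $y$. By (b), at most $12m$ ordered pairs $(y,z)$ of these vertices are
such that one of $yu_z$, $zp_y$, $zu'_y$ is an edge. As $m(m-1)>12m$, there
is a pair with none of these edges. By (\ref{star}) for $y$ and $u_yv_y$,
vertex $p_y$ is adjacent to $u_z$. Then, by (\ref{star}) for $z$ and
$u_zv_z$, vertex $p_y$ is adjacent to $u'_y$, a contradiction. So
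(\ref{irr}) holds.

\medskip

In each class $C$ fix a vertex $x_C$. Let $Y_C$ consist of the vertices
counted in (\ref{irr}) and the neighbors of $x_C$ in $Y$, so $|Y_C|\le17$.
Call $y\in Y$ \emph{$C$-regular} if it has a neighbor in $C$ and is not in
$Y_C$. In that case $O(y,C)$ is contained in a single class, which we denote
by $C^y$; clearly $C^y\ne C$. If $y$ is also $C^y$-regular, then $(C^y)^y=C$
and $N_H(y)\subseteq C\cup C^y$.
\begin{equation}\label{share}
\longbox{If $y,z$ are $C$-regular and have a common neighbor $x\in C$, then
$C^y=C^z$. If moreover $y,z$ are non-adjacent, then $O(y,C)=O(z,C)$.}
\end{equation}
Proof: Suppose that $y,z$ are distinct and non-adjacent. Every $u\in O(y,C)$
is adjacent to $z$, for otherwise $\{x_C,u,y,x,z\}$ induces a bull. So
$O(y,C)\subseteq O(z,C)$, and equality follows by symmetry. If $y,z$ are
adjacent, then by (c) some edge of $H$ lies in both bicliques. One of its
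ends is adjacent to $x$, and so lies in $O(y,C)\cap O(z,C)$. So
(\ref{share}) holds.

\medskip

Fix a linear order on the classes. We define a map $\pi$ from $V(H)$ to the
set of classes. Let $x$ be a vertex in a class $C$. If $x$ has no $C$-regular
neighbor, let $\pi(x)=C$. Otherwise, by (\ref{share}), all $C$-regular
neighbors $y$ of $x$ give the same class $C'=C^y$. Let $\pi(x)=\min(C,C')$
if at least one of these neighbors is also $C'$-regular, and let $\pi(x)=C'$
if none is. The definition implies:
\begin{equation}\label{pure}
\longbox{If $y$ is both $C$-regular and $C^y$-regular, then $\pi$ is constant
on $N_H(y)$.}
\end{equation}

One vertex from each class induces a graph of rank-width at most $w$. So the
set of classes has a decomposition $D$ in which every part $U$, viewed as a
set of vertices, satisfies $\rho_H(U)\le w$. We will take a pull-back of $D$
under $\pi$. Fix a part $U$ of $D$. Call a class $C$ \emph{active} if there
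is a $C$-regular vertex $y$ such that $C$ and $C^y$ are on different sides of
$U$.
\begin{equation}\label{active}
\mbox{At most $18\cdot2^w$ classes are active.}
\end{equation}
Proof: Let $C_1,\ldots,C_m$ be active classes on the same side and with the
same trace, and let $y_i$ show that $C_i$ is active. Suppose that $y_i$ is
not adjacent to $x_{C_j}$. The set $O(y_i,C_i)$ lies on the other side, so it
is complete to $C_j$. Applying (\ref{star}) to $y_i$ and an edge between
$O(y_i,C_i)$ and $N_{C_i}(y_i)$, with $p=x_{C_j}$, we see that all other
neighbors of $C_i$ in $H$ are adjacent to $x_{C_j}$ too. Thus
$N_H(x_{C_i})\subseteq N_H(x_{C_j})$. It follows that for $i\ne j$ one of
$y_ix_{C_j}$ and $y_jx_{C_i}$ is an edge. Since $y_ix_{C_i}$ is never an
edge, the $y_i$ are distinct. Now (b) gives $\binom m2\le4m$, so $m\le9$.
There are two sides and at most $2^w$ traces on each, so (\ref{active})
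holds.

\medskip

Call $y\in Y$ \emph{bad} if $N_H(y)$ contains adjacent vertices $u\in U$ and
$v\notin U$ such that $y$ is neither $[u]$-regular nor $[v]$-regular.
\begin{equation}\label{bad}
\mbox{At most $294\cdot2^{3w+1}$ vertices are bad.}
\end{equation}
Proof: For each bad $y$ fix such an edge $u_yv_y$, and let $A_y$ and $B_y$ be
the halves of $N_H(y)$ that contain $u_y$ and $v_y$ respectively. If
$A_y\not\subseteq U$, fix also $a_y\in A_y\setminus U$. Sort the bad vertices
according to the traces of $u_y$, $v_y$ and $a_y$, or the absence of $a_y$.
There are at most $2^{3w+1}$ sorts. Suppose that one of them has $m\ge294$
members.

Say that two members $y,z$ \emph{conflict} if $[u_y]=[u_z]$, or
$[v_y]=[v_z]$, or one of $yu_z,yv_z,zu_y,zv_y$ is an edge. Since
$y\in Y_{[u_y]}\cap Y_{[v_y]}$, each of the first two conditions holds for at
most $8m$ pairs, and by (b) so does the third. By Tur\'an's theorem there is
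a set $T$ of $6\le m/49$ members without conflicts. Note that $u_y$ is
adjacent to $v_z$ for all $y,z\in T$, because the traces agree. Let
$y,z\in T$ be distinct.

First suppose that $A_y\subseteq U$ for the members of this sort. Then $A_y$
is complete to $v_z$, because $v_y$ and $v_z$ have the same trace. Every
other neighbor of $v_y$ in $H$ is adjacent to $v_z$ by (\ref{star}) for $y$
and $u_yv_y$. So $N_H(v_y)\subseteq N_H(v_z)$. By symmetry $[v_y]=[v_z]$, a
conflict.

Now suppose that the vertices $a_y$ exist. We show that every $b\in N_H(u_y)$
is adjacent to $u_z$. If $b\notin B_y$, this follows from (\ref{star}) for
$y$ and $u_yv_y$. If $b\notin U$, it holds because $u_y$ and $u_z$ have the
same trace. So let $b\in B_y\cap U$. By (b), some $t\in T\setminus\{z\}$ is
not adjacent to $b$. Since $b$ is adjacent to $a_y$, it is adjacent to $a_t$.
Then (\ref{star}) for $t$ and $a_tv_t$ shows that $b$ is adjacent to $u_z$.
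By symmetry $[u_y]=[u_z]$, a conflict again. So (\ref{bad}) holds.

\begin{equation}\label{unsplit}
\longbox{If $y$ is not bad and lies in no set $Y_C$ with $C$ active, then
$\pi^{-1}(U)$ does not split $N_H(y)$.}
\end{equation}
Proof: Say that $x$ \emph{moves} if $[x]$ and $\pi(x)$ are on different sides
of $U$; then $[x]$ is active. If $x\in N_H(y)$ moves, then $y$ is
$[x]$-regular and $\pi(x)=[x]^y$. So a vertex of $N_H(y)$ can move only if
the whole opposite half is on the other side. This proves the claim when $U$
does not split $N_H(y)$.

Otherwise some edge of $N_H(y)$ joins the two sides. Since $y$ is not bad, it
is $C$-regular for the class $C$ of one end of this edge. Let $C'=C^y$. By
(\ref{pure}) we may assume that $y$ is not $C'$-regular. So $y\in Y_{C'}$,
the class $C'$ is not active, and no vertex of $O(y,C)$ moves. Let $b$ be in
the other half of $N_H(y)$. If $b$ is on the same side as $C'$, it does not
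move. If $b$ is on the other side, then $y$ is $[b]$-regular, since it is not
bad, and $[b]^y=C'$. No $[b]$-regular neighbor $z$ of $b$ is $C'$-regular,
for otherwise $(C')^z=[b]$ and $C'$ would be active. So $\pi(b)=C'$. Thus
$\pi$ sends all of $N_H(y)$ to the side of $C'$, and (\ref{unsplit}) holds.

\medskip

Let $\alpha=18\cdot2^w$. Only vertices in active classes move, so
$\rho_H(\pi^{-1}(U))\le w+2\alpha$. By (\ref{active})--(\ref{unsplit}), the
set $\pi^{-1}(U)$ splits $N_H(y)$ for at most $17\alpha+294\cdot2^{3w+1}$
vertices $y$.

It remains to decompose each fiber $\Phi=\pi^{-1}(C_0)$. We use the above
with $U=C_0$, a leaf of $D$. Every vertex of $\Phi$ is in $C_0$ or in an
active class, so every subset of $\Phi$ has cut-rank at most $\alpha+1$ in
$H$. Let $Y_0$ be the union of the sets $Y_C$ over these at most $\alpha+1$
classes, and let $Y_1$ be the set of vertices of $Y\setminus Y_0$ with a
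neighbor in $\Phi$.
\begin{equation}\label{fiber}
\longbox{If $y\in Y_1$ has a neighbor $x\in\Phi$ and $C=[x]$, then $y$ is
$C$-regular and $C^y$-regular, and $N_H(y)\subseteq\Phi$.}
\end{equation}
Proof: Since $y\notin Y_0$, it is $C$-regular. If $C\ne C_0$, then
$C^y=\pi(x)=C_0$. If $C=C_0$, then $\pi(x)=C$ implies that some $C$-regular
neighbor of $x$ is $C^y$-regular, so $C^y$ is active. In both cases
$Y_{C^y}\subseteq Y_0$, so $y$ is $C^y$-regular. Now (\ref{fiber}) follows
from (\ref{pure}).

\medskip

Link two vertices of $Y_1$ when their bicliques intersect. If linked vertices
$y,z$ are non-adjacent in $G$, then $N_H(y)=N_H(z)$, by (\ref{fiber}) and two
applications of (\ref{share}), one to each half. Suppose that $y,z$ are
linked and $N_H(y)\ne N_H(z)$. Then $y,z$ are adjacent, so by (c) any third
vertex of $Y$ is adjacent to neither. If it were linked to one of them it
would be linked to both, and its biclique would equal both $N_H(y)$ and
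$N_H(z)$, which is impossible. Hence a component of the link relation either
has two members, or has members that all have the same biclique. By (b) it
has at most four members.

Order $\Phi$ so that, for each component, the union of its bicliques is an
interval. Decompose $\Phi$ into singletons and initial segments. Each of
these parts splits $N_H(y)$ for at most $|Y_0|+4\le17(\alpha+1)+4$ vertices
$y$. The resulting pull-back of $D$ has the required properties.
\end{proof}

\section{The sparse case}\label{sec:sparse}

For a graph $F$ with a good partition $X,K_1,\ldots,K_t$, let
\[
\mu_F(U)=\rho_{F[X]}(U)+|\{i: U\mbox{ splits }N[K_i]\}| .
\]
We first bound the width for $\mu_F$ without regard to mixed pairs, and then
show that these pairs can be kept together. In this section we only prove
that the decompositions exist.

\begin{lemma}\label{lem:cliques}
If $F\in\Bw$ has a good partition, then $V(F)$ has a decomposition of width
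at most $c_2$ for $\mu_F$, where $c_2$ depends only on $w$.
\end{lemma}
\begin{proof}
Components can be decomposed separately, so we assume that $F$ is connected.
Let $L$ be the set of vertices of $X$ that have no neighbor in $X$ and have
neighbors in exactly one of the cliques $K_i$, and let $X'=X\setminus L$. If
some clique $K$ has no neighbor in $X'$, then $V(F)=N[K]$ and $\mu_F\le1$
everywhere. So assume that each clique has a neighbor in $X'$.

Let $K=\{v_1,\ldots,v_s\}$ be one of the cliques, ordered as in (P4). Every
vertex of $N(K)$ is adjacent to $v_1$ or $v_s$. Let $S_K$ be a minimal subset
of $\{v_1,v_s\}$ that contains a neighbor of every vertex of $N(K)\cap X'$.
Let $Z$ be the set of vertices in $\bigcup_K S_K$ whose neighborhood in $X'$
is stable, and let $Y$ be the rest of $\bigcup_K S_K$. Put $H=F[X'\cup Z]$.
\begin{equation}\label{Htf}
\mbox{$H$ is triangle-free.}
\end{equation}
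Proof: A triangle of $H$ must consist of the two vertices $y,z$ of some $S_K$
and a vertex $x\in X'$. By the minimality of $S_K$, some $p\in X'$ is
adjacent to $y$ and not to $z$, and some $p'\in X'$ is adjacent to $z$ and
not to $y$. Since $y,z\in Z$, vertex $x$ is adjacent to neither of $p,p'$. So
$p$ is adjacent to $p'$, for otherwise $\{p,y,x,z,p'\}$ induces a bull.

Since $x\notin L$, it has a neighbor $q$ in $X'$ or in another clique. In
either case $q$ is adjacent to neither of $y,z$. Then $q$ is adjacent to $p$,
for otherwise $\{p,y,z,x,q\}$ induces a bull, and likewise to $p'$. By (P1),
$q\notin X$. But now $N_X(q)$ contains the edge $pp'$ and the vertex $x$,
which is adjacent to neither end. This contradicts (P2). So (\ref{Htf})
holds.

\begin{equation}\label{hyp}
\mbox{$H$ and $Y$ satisfy (a), (b) and (c) of Lemma~\ref{lem:core}.}
\end{equation}
Proof: By (P3) every vertex of $H$ has at most four neighbors in $Y\cup Z$,
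and by (P1) every vertex of $Y$ has at most one. Let $y\in Y\cap S_K$. By
(P2), $N_{X'}(y)$ is a biclique, so we are done if $S_K=\{y\}$. Otherwise, up
to symmetry, $y=v_1$ and $S_K=\{y,z\}$ with $z=v_s$. Let $A,B$ be the sets of
(P4), restricted to $X'$. Then $y$ is complete to $A$, vertex $z$ is complete
to $B$, and the halves of $N_{X'}(y)$ are $A$ and $N_B(y)$.

If $z$ has a neighbor in $A$, then this neighbor and any vertex of $N_B(y)$
are adjacent common neighbors of $y$ and $z$. In that case $z\in Y$ and
$N_H(y)=N_{X'}(y)$. If $z$ has no neighbor in $A$, then $z\in Z$, and
$N_H(y)$ is a biclique with halves $A\cup\{z\}$ and $N_B(y)$. So (\ref{hyp})
holds.

\medskip

Take the decomposition of $V(H)$ given by Lemma~\ref{lem:core} for the graph
$F[V(H)\cup Y]$. For each clique $K$ let $E_K=N[K]\cap V(H)$.
\begin{equation}\label{EK}
\mbox{Each part $U$ splits $E_K$ for at most $c_1+2^{c_1+3}$ cliques $K$.}
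\end{equation}
Proof: The set $E_K$ is the union of the sets $N_H(y)$ for $y\in S_K\cap Y$
and $N_H(z)\cup\{z\}$ for $z\in S_K\cap Z$. There are at most two such sets.
If there are two, they intersect: by (c) when $S_K\subseteq Y$, and in a
vertex of $S_K\cap Z$ otherwise. So if $U$ splits $E_K$, it splits one of
them. At most $c_1$ sets of the first kind are split. A set of the second
kind is split only if $z$ has a non-empty trace in $H$. Vertices of $Z$ with
the same non-empty trace have a common neighbor, so there are at most four of
them. Hence at most $2\cdot4\cdot2^{c_1}$ sets of the second kind are split.
So (\ref{EK}) holds.

\medskip

Each vertex outside $H$ lies in exactly one set $N[K]$. Let $\pi$ be the
identity on $V(H)$, and let it send $N[K]\setminus V(H)$ to a fixed vertex of
$E_K$. Consider any pull-back under $\pi$. The vertices of $L$ are isolated
in $F[X]$, so $\rho_{F[X]}(\pi^{-1}(U))\le c_1$. Moreover $\pi^{-1}(U)$
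splits $N[K]$ only if $U$ splits $E_K$. A subset of a fiber $\pi^{-1}(h)$ has
at most one vertex in $X'$, and it meets $N[K]$ only if $h\in E_K$, which
holds for at most two cliques. So $\mu_F\le3$ on such a subset, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $G\in\Bw$, and let $\cQ$ be a sparse family with quotient $F$. Then the
set of atoms of $\cQ$ has a decomposition of width at most $c_3$ for $\mu_F$,
where $c_3$ depends only on $w$.
\end{lemma}
\begin{proof}
In every mixed pair, one bag contains a vertex $a$ that has a neighbor $b$
and a non-neighbor $b'$ in the other bag. We let $a$ and $b$ represent these
two bags, and represent every other bag by any of its vertices. The
representatives induce a copy of $F$, which we identify with $F$. If one of
$a,b$ is in a clique $K_i$, then the other is in $X$, and we call the pair
\emph{outer}. Otherwise $a,b\in X$, and we call the pair \emph{fat} if $b$ is
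adjacent to $b'$ and \emph{thin} if it is not.

Let $F^+$ be the subgraph of $G$ induced by $V(F)$ and the vertices $b'$ of
the thin pairs, and let $X^+$ be $X$ together with these vertices. In $F^+$
each $b'$ has the same neighbors as $b$, except for $a$. So sending each $b'$
to $b$ is a homomorphism from $F^+$ to $F$, and $X^+,K_1,\ldots,K_t$ satisfy
(P1), (P3) and (P4). They satisfy (P2) as well, because no set $N_X(v)$ with
$v\in K_i$ contains both $a$ and $b$. By Lemma~\ref{lem:cliques}, $V(F^+)$
has a decomposition of width at most $c_2$ for $\mu_{F^+}$.

Let $\pi$ send a thin pair to $a$, a fat pair to $b$, an outer pair to its
representative in $X$, and any other atom to its representative. This map is
injective, so the parts of the pull-back are the sets $\pi^{-1}(U)$. Such a
set, viewed as a subset of $V(F)$, arises from $U\cap V(F)$ by moving one
vertex of each split pair to the side of the other. We make these moves in
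four rounds.

\medskip

{\it Round 1: thin pairs with $a$ and $b'$ on the same side.} Use $b'$ in
place of $b$ for all these pairs. We obtain an induced subgraph of $F^+$ that
is a copy of $F$ minus the corresponding edges $ab$, and in this copy these
pairs are not split. So after this round the value of $\mu_F$ is at most
$c_2$.

\medskip

{\it Round 2: the other split thin pairs.} Here $b$ and $b'$ are both on the
side opposite to $a$. In the matrix that defines $\rho_{F^+[X^+]}(U)$, the
sum of the lines of $b$ and $b'$ is the unit vector at $a$. So there are at
most $c_2$ such pairs with $a$ on a given side. By (P3), moving one vertex of
$X$ increases $\mu_F$ by at most $3$. After this round the value is at most
$7c_2$.

\medskip

{\it Round 3: split fat pairs.} Group them according to the side of $a$ and
the trace of $a$ in $F[X]$ with respect to $U$. There are at most $2^{c_2+1}$
groups. Let $(a,b)$ and $(a_0,b_0)$ be two pairs in one group. We claim that:
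\begin{equation}\label{fat}
\mbox{Every neighbor $z$ of $a$ in $F$ is adjacent to $a_0$ or to $b_0$.}
\end{equation}
Proof: Since the traces agree, $a$ is adjacent to $b_0$. So it is adjacent to
$b'_0$ and, by (P1), not to $a_0$. Suppose that $z$ is adjacent to neither of
$a_0,b_0$. Then $z\notin\{a_0,b_0\}$, so $z$ is not adjacent to $b'_0$, and
$\{z,a,b'_0,b_0,a_0\}$ induces a bull. So (\ref{fat}) holds.

\medskip

No vertex of $X$ is adjacent to both $a$ and $b_0$. Hence (\ref{fat}) and
symmetry show that the vertices $a$ of one group are pairwise twins in
$F[X]$. Moving them increases $\rho_{F[X]}$ by at most $2$. By (\ref{fat})
and (P3), they have neighbors in at most four cliques altogether. So after
this round the value is at most $7c_2+6\cdot2^{c_2+1}$.

\medskip

{\it Round 4: split outer pairs.} If such a pair has a vertex in $K_i$, then
$N[K_i]$ is already split. Moving that vertex affects no other term of
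$\mu_F$. So the value does not increase, and the proof is complete.
\end{proof}

\section{When the partition is unknown}\label{sec:unknown}

Recognizing the class $\mathcal{T}_1$ is left open in \cite{TTV}, so we do
not try to compute a good partition. We locate the large cliques
approximately, and let Theorem~\ref{thm:OS} do the rest.

\medskip

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $F$ be the quotient of $\cQ$. Call a clique $Q$ of $F$ \emph{saturated}
if $|Q|\ge7$ and no larger clique contains all but at most two vertices of
$Q$. Starting from each clique of size $7$, repeatedly replace $j\le2$
vertices with $j+1$ others while this gives a clique. We reach a saturated
clique in polynomial time. Among the cliques so obtained, choose a maximal
family $Q_1,\ldots,Q_m$ in which any two share at most two vertices.

Let $R_j$ be the set of vertices $v\in Q_j$ such that every neighbor of $v$
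has at least three neighbors in $Q_j$. Let $F_0$ be obtained from $F$ by
deleting $R_1\cup\cdots\cup R_m$. For a set $U$ of atoms, define
\[
\lambda(U)=\rho_{F_0}(U)+|\{j: U\mbox{ splits }N[R_j]\}| .
\]
This function is a sum of symmetric submodular functions that vanish on the
empty set, and it can be evaluated in polynomial time.

Let $U$ be a set of atoms, let $S\subseteq Z$ be non-empty, and put
$\omega=\omega(G[S])$. Let $F_S$ be the subgraph of $F$ induced by the bags
that meet $S$. Bags on different sides of $U$ are not mixed, so
$\rho_{G[S]}(U)=\rho_{F_S}(U)$.
\begin{equation}\label{upper}
\rho_{F_S}(U)\le2\omega\,\lambda(U).
\end{equation}
Proof: A clique of $F_S$ has at most $2\omega$ bags, because after discarding
one bag from each mixed pair in it we are left with pairwise complete bags.
So each $R_j$ for which $N[R_j]$ is split contributes at most $2\omega$ to
the rank. The vertices of the other sets $R_j$ have an empty trace. So
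(\ref{upper}) holds.

\begin{equation}\label{lower}
\mbox{If $\cQ$ is sparse, then $\lambda(U)\le7\mu_F(U)$.}
\end{equation}
Proof: Take the good partition of $F$. A clique $Q$ with $|Q|\ge7$ has at
most two vertices in $X$, and its other vertices lie in a single clique $K$
of the partition. We say that $Q$ \emph{belongs} to $K$. The replacement
steps do not change $K$. If $Q$ is saturated, then $|K\setminus Q|\le2$, for
otherwise $K$ would be larger than $Q$. Hence two saturated cliques share at
least three vertices if they belong to the same $K$, and at most two if they
do not. So at most one $Q_j$ belongs to each $K$, and exactly one does if
$|K|\ge7$.

Let $Q_j$ belong to $K$. A vertex with three neighbors in $Q_j$ has a
neighbor in $K$, so $N[R_j]\subseteq N[K]$. Thus the second term of
$\lambda(U)$ is at most $\mu_F(U)$. A vertex $v\in(K\cap Q_j)\setminus R_j$
has a neighbor $p$ with at most two neighbors in $Q_j$, and so $p\in N(K)$.
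By (P4), $N_K(p)$ is an initial or a final segment of $K$. So $v$ is one of
the first two or last two vertices of $K\cap Q_j$. It follows that every $K$
has at most six vertices in $F_0$. These vertices have an empty trace unless
$N[K]$ is split, so $\rho_{F_0}(U)\le6\mu_F(U)$. So (\ref{lower}) holds.

\begin{equation}\label{dense}
\mbox{If $\cQ$ is not sparse, then $\rho_{F_S}(U)\le4\omega^2$.}
\end{equation}
Proof: This is clear if $|\cQ|\le8$, so let $\cQ$ be dense, with partition
$X,K_1,\ldots,K_t$. Among the bags of $F_S$ in $X$, any three include two
that are complete, and no $\omega+1$ are pairwise complete. By Ramsey's
theorem there are fewer than $\binom{\omega+2}{2}$ of them. The other bags of
$F_S$ induce a complete multipartite graph with at most $\omega$ classes. So
the rank is at most $\binom{\omega+2}{2}+\omega\le4\omega^2$, and
(\ref{dense}) holds.

\medskip

Apply Theorem~\ref{thm:OS} to $\lambda$ with $d=7c_3$. If it finds a
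decomposition, we return it, and (\ref{upper}) gives the required bound.
Otherwise $\cQ$ is not sparse, by Lemma~\ref{lem:pairs} and (\ref{lower}). By
(\ref{dense}) we may then return any decomposition of the atoms. The lemma
holds with $c_0=14c_3+4$.
\end{proof}

Together with Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:dec}.

\section{The algorithm}\label{sec:algo}

We use dynamic programming along the decomposition, keeping one best partial
solution for each way of interacting with the rest of the graph, as in
\cite{BTV}. The number of such interactions is bounded by looking at private
neighbors, as in \cite{BV} and \cite{HPPR}. Here the bull is needed once
more.

\begin{lemma}\label{lem:few}
Let $G$ be bull-free, and let $U\subseteq V(G)$ and $c\ge1$ satisfy
$\rho_{G[S]}(U)\le c\,\omega(G[S])^2$ for all $S\subseteq V(G)$. Put
$W=V(G)\setminus U$, and for $S\subseteq U$ and $z\in W$ let
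\[
J(S,z)=\{z'\in W: N_S(z')=N_S(z)\}.
\]
If $\omega(G[S])\le r$, then $J(S,z)=J(S_0,z)$ for some $S_0\subseteq S$
whose size is bounded by a function of $c$ and $r$.
\end{lemma}
\begin{proof}
Take $S_0\subseteq S$ minimal with $J(S_0,z)=J(S,z)$. For each $s\in S_0$
there is a vertex $z_s\in W$ whose neighborhood in $S_0$ differs from that of
$z$ exactly at $s$. If $S_0$ is large enough, then by Ramsey's theorem it
contains a stable set $I$, of size at least $9c+2$, that is complete or
anticomplete to $z$. Let $I'=\{z_s:s\in I\}$.

If $I$ is anticomplete to $z$, then $s$ is the only neighbor of $z_s$ in $I$.
So $I'$ has no triangle $\{z_s,z_t,z_u\}$, since with $s$ and $t$ it would
induce a bull. If $I$ is complete to $z$, then $s$ is the only non-neighbor
of $z_s$ in $I$. So $I'$ has no edge $z_sz_t$, since with $s$, $t$ and a
third vertex of $I$ it would induce a bull. In both cases
$\omega(G[I\cup I'])\le3$. But the matrix between $I$ and $I'$ is the
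identity matrix or its complement, so its rank is at least $|I|-1>9c$, a
contradiction.
\end{proof}

The \emph{$q$-type} of a graph with finitely many unary predicates is the set
of MSO sentences of quantifier rank at most $q$ that it satisfies. We need
three standard facts \cite{CMR,Mak}. For a fixed set of predicates there are
finitely many $q$-types. The $q$-type of a graph of bounded clique-width can
be computed in polynomial time. Finally, suppose that a graph is built from
two disjoint graphs by adding, for each $i$, all edges between a predicate
$A_i$ of the first and a predicate $A'_i$ of the second. Then its $q$-type is
determined by the $q$-types of the two graphs.

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
We may assume that $\varphi$ includes the condition $\omega\le r$. Let $q$ be
its quantifier rank. Compute the decomposition of Theorem~\ref{thm:dec}, with
an integer $c\ge1$, and put $t=2^{cr^2}$. A \emph{partial solution} is a
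labeled set $S$ with $\omega(G[S])\le r$, and a \emph{solution} is one that
satisfies $\varphi$.

A family of partial solutions contained in a part $U$ \emph{represents} $U$
if, in every solution, the labeled vertices in $U$ can be replaced with a
member of the family so as to give a solution of at least the same revenue.
We compute such a family of polynomial size for each part, starting from the
leaves. At a leaf we take all partial solutions; there are at most $k+1$.

Let $U$ have children $U_1,U_2$. A \emph{candidate} is a partial solution
that is the union of a member of the family of $U_1$ and a member of the
family of $U_2$. By replacing first in $U_1$ and then in $U_2$, we see that
the candidates represent $U$. If $U=V(G)$, we return a best candidate that
satisfies $\varphi$, if there is one.

Otherwise let $W=V(G)\setminus U$. For a candidate $S$ and a tuple
$\bar z=(z_1,\ldots,z_t)\in W^t$, the \emph{signature} of $(S,\bar z)$
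consists of:
\begin{itemize}
\itemsep=0em
\item the tuple $\bar z$ and the sets $J(S,z_1),\ldots,J(S,z_t)$;
\item the $q$-type of $G[S]$, with its labels and the predicates
$A_i=N_S(z_i)$.
\end{itemize}
The graph $G[S]$ has rank-width at most $cr^2$, so signatures can be computed
in polynomial time. For each signature that occurs, we keep one candidate of
maximum revenue among those that have it. By Lemma~\ref{lem:few} the number
of signatures is at most $|V(G)|^{d}$ times a constant, where $d$ depends
only on $c$ and $r$. It remains to show that:
\begin{equation}\label{rep}
\mbox{The candidates that are kept represent $U$.}
\end{equation}
Proof: Let $S\cup S'$ be a solution, where $S$ is a candidate and
$S'\subseteq W$. Since $\rho_{G[S\cup S']}(U)\le cr^2$, the vertices of $S'$
have at most $t$ different neighborhoods in $S$. So there are
$\bar z\in W^t$ and a partition of $S'$ into possibly empty sets
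$A'_1,\ldots,A'_t$ with $A'_i\subseteq J(S,z_i)$.

Let $S^*$ be the candidate kept for the signature of $(S,\bar z)$. Its
revenue is at least that of $S$, and $A'_i\subseteq J(S^*,z_i)$ for all $i$.
So $G[S\cup S']$ is built from $G[S]$ and $G[S']$ by joining $N_S(z_i)$ to
$A'_i$ for each $i$, and $G[S^*\cup S']$ is built from $G[S^*]$ and $G[S']$
by joining $N_{S^*}(z_i)$ to $A'_i$ for each $i$. The two labeled graphs
therefore have the same $q$-type, and $S^*\cup S'$ is a solution. So
(\ref{rep}) holds.

\medskip

The bound on the size of the families is the same at every node, so the whole
computation takes polynomial time.
\end{proof}

As explained in the introduction, Theorem~\ref{thm:main} follows.

\section{Concluding remarks}

None of the main restrictions in our theorems can simply be dropped. Graphs
with no stable set of size three are $(\mbox{bull},\mbox{E})$-free, and their
triangle-free induced subgraphs have at most five vertices. They have
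unbounded rank-width, so the bound in Theorem~\ref{thm:dec} must depend on
the clique number. Finding a maximum clique in them is NP-hard \cite{Pol}, so
Theorem~\ref{thm:mso} needs the bound $r$ unless $\mathrm{P}=\mathrm{NP}$.
Line graphs of cubic graphs have clique number three and unbounded
rank-width, while their triangle-free induced subgraphs have maximum degree
two. So Theorem~\ref{thm:dec} fails if bulls are allowed.

We have not tried to optimize the constants, and the degree of our polynomial
grows quickly with $k$. We do not know whether \textsc{Max Partial
$k$-Coloring} on $(\mbox{bull},\mbox{E})$-free graphs is fixed-parameter
tractable in $k$. The square in Theorem~\ref{thm:dec} comes only from the
Ramsey bound for dense families, and it would be interesting to know the
right exponent.

\end{document}
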